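\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Theorem (Triangulation of the orbit map)}
\newtheorem*{lift}{Theorem (Lifting of segments)}
\newcommand{\R}{\mathbf R}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\title{Triangulation of an orbit map by attaching cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murayama and Shiota proved that the map from a smooth proper $G$-manifold to its orbit space is triangulable, by adapting Shiota's solution of Thom's conjecture on triangulation of maps. We give a direct proof which needs no Thom maps, Whitney stratifications or tube systems. It applies to every proper subanalytic action on a locally compact subanalytic set.
\end{abstract}
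\maketitle

\section{Introduction}

Let a Lie group $G$ act on a $C^k$ manifold $M$, where $k=1,\dots,\infty,\omega$, through a $C^k$ map $G\times M\to M$. Groups and manifolds are second countable. We suppose the action \emph{proper}, that is, $(g,x)\mapsto(x,gx)$ is a proper map, and we write $\pi:M\to M/G$ for the orbit map. A \emph{triangulation} of $\pi$ consists of homeomorphisms $\tau:P\to M$ and $\sigma:L\to M/G$ from locally finite polyhedra which make $\sigma^{-1}\circ\pi\circ\tau$ PL. A homeomorphism from a simplicial complex onto $M$ is a \emph{$C^k$ triangulation} if it is a $C^k$ embedding on every closed simplex. By Cairns and Whitehead these exist, and all $C^1$ triangulations give the same PL manifold up to PL homeomorphism \cite{Mu}.

We embed $G$ as a closed analytic submanifold of a Euclidean space. A \emph{proper subanalytic $G$-set} is a locally compact subanalytic set $X$ with a proper action for which $G\times X\to X$ is subanalytic. Orbit spaces were triangulated in \cite{V}, \cite{I1} and \cite{MS}, among other places. The following theorem on the map itself is due to Murayama and Shiota \cite{MuS}.

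\begin{main}
For a proper $C^k$ $G$-manifold $M$, the map $\pi$ has a triangulation $(\tau:P\to M,\ \sigma:L\to M/G)$ in which $P$ is the PL manifold of a $C^k$ triangulation of $M$. If $M$ and the action are subanalytic, then $\tau$ can be taken subanalytic, and this requirement determines $P$ and $L$ up to PL homeomorphism.
\end{main}

The proof in \cite{MuS} shows that $\pi$ is a Thom map and builds equivariant controlled tube systems by a double induction. It then applies a non-proper variant of Shiota's triangulation theorem for Thom maps \cite{S1}. The later treatment of non-proper definable Thom maps \cite{S2} also rests on \cite{S1}. Our proof replaces all of this by the contraction principle and a fibre product of two PL maps, and it does not separate compact from non-compact $G$. Smoothness of $M$ serves only to make the action analytic and to identify $P$. Thus we actually triangulate the orbit map of every proper subanalytic $G$-set. We do not address the question, raised in \cite{MuS}, whether the resulting PL map is unique.

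Several ingredients are borrowed. The theorem of Section 2 is a form of Palais's covering homotopy theorem, and the induction over subgroups is his \cite{P}. Semialgebraic and definable versions, with the application to mapping cylinders, are due to Choi, Park and Suh \cite{CPS} and Kawakami \cite{K}. Our proof of it uses Cartan's circumcentre and the patching formula of Hurewicz's uniformization theorem. Goresky \cite{Go} and Verona \cite{V} triangulate stratified spaces through their conical neighborhoods, and our fibre product is a variant of the simplicial mapping cylinder \cite{C}. Working chart by chart with secant maps is Whitehead's method, which Putz applied to smooth bundles \cite{Pu}. What we add is the induction hypothesis of Section 3, approximability along the orbits, which allows these constructions to be iterated.

\section{Subanalytic sets}

The plan is to triangulate the orbit space first, and then to assemble $X$ from the inverse images of the dual cones. Each inverse image is the mapping cylinder of an equivariant map $r$ onto an orbit. When $r$ is PL, a formula makes the cylinder a polyhedron. When PL maps approximate $r$ together with its derivative along the orbits, a small motion makes $r$ PL. The possibility of such approximation survives both operations, so they can be repeated. In this section we collect the facts we quote and prepare the cylinders.

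\emph{Definable} refers to the o-minimal structure $\R_{\rm an}$, whose bounded sets are the bounded subanalytic sets \cite{DM}. See \cite{D} for cell decomposition, definable choice and definable partitions of unity. We call a continuous map \emph{subanalytic} if it is definable on each compact subanalytic subset of its domain. Such maps can be composed. Continuous maps with subanalytic graph are of this kind, and the converse holds when the domain is closed and subanalytic. Every analytic manifold, in particular $G/H$ for compact $H$, is taken closed and analytic in a Euclidean space \cite{Gr}.

\smallskip\noindent
(F1) If $X$ is a proper subanalytic $G$-set, some invariant subanalytic map induces a homeomorphism of $X/G$ onto a closed subanalytic set \cite[Theorem 3.3]{MS}.

\smallskip\noindent
(F2) A closed subanalytic set has a subanalytic triangulation in which the members of a given locally finite family of subanalytic subsets are unions of open simplices \cite{Hi}. Subanalytically homeomorphic polyhedra are PL homeomorphic \cite{SY}.

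\smallskip\noindent
(F3) Let $\Phi$ be a map from a finite complex to $\R^m$, smooth on each simplex. On suitable subdivisions, the secant maps (linear on simplices and equal to $\Phi$ at the vertices) approximate $\Phi$ and its derivative on each simplex arbitrarily well \cite[\S9]{Mu}.

\smallskip\noindent
(F4) A subanalytic $C^k$ submanifold of a Euclidean space has a subanalytic $C^k$ triangulation. Indeed, an analytic approximation of the field of normal planes gives a subanalytic $C^k$ retraction of a neighborhood. Compose it with a close secant approximation of a $C^1$ triangulation \cite[\S\S8--10]{Mu}.

\smallskip
Let $X$ be a proper subanalytic $G$-set. If $X$ is not closed, we replace it by the graph of $1/\dist(\cdot,\overline X-X)$. By (F1) we regard $Y=X/G$ as a closed subanalytic set and $\pi$ as a subanalytic map.

\begin{lift}
There is a subanalytic triangulation $\sigma:L\to Y$ with the following property. Identify $Y$ with $L$, and let $E$ be the set of $(x,y)\in X\times Y$ such that $y$ lies in the smallest closed simplex containing $\pi(x)$. Then there is a subanalytic map $T:E\to X$ with
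\[
\pi T(x,y)=y,\qquad T(x,\pi(x))=x,\qquad T(gx,y)=gT(x,y).
\]
\end{lift}

\begin{proof}
A \emph{slice} is a pair $(H,S)$ of a compact subgroup $H$ and a bounded definable $H$-invariant set $S\subset X$ such that $\pi$ induces a homeomorphism of $S/H$ onto an open subset of $Y$. We also count $(G,X)$ as a slice.

\step{Subslices.}
Let $(H,S)$ be a slice and $J\subset H$ a compact subgroup. Give $H/J$ an invariant Riemannian metric, with distance $d$. Choose $\varepsilon>0$ so small that $d^2$ is analytic where $d\le4\varepsilon$, balls of radius at most $4\varepsilon$ are convex, and $d(\cdot,b)^2$ is strictly convex on the $4\varepsilon$-ball about $b$. Truncate $d$ at $4\varepsilon$, and set $F=\{g\in H\mid d(gJ,J)\ge\varepsilon\}$. Suppose $\varphi\ge0$ is a continuous function on $S$, with $\{\varphi>0\}$ bounded and definable and $\varphi$ definable there, such that
\[
\varphi(z)\varphi(gz)=0\quad\text{for all } z\in S,\ g\in F.\tag{$*$}
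\]
For $z\in S'=H\{\varphi>0\}$ consider the function
\[
m_z(b)=\max_{g\in H}\ \varphi(g^{-1}z)\,d(b,gJ)^2,\qquad b\in H/J .
\]
Fix $g_0$ with $\varphi(g_0^{-1}z)>0$. By $(*)$, every $gJ$ of positive weight is within $\varepsilon$ of $g_0J$. Hence $m_z>m_z(g_0J)$ outside the closed $2\varepsilon$-ball about $g_0J$, and $m_z$ is strictly convex on that ball. So $m_z$ has a unique minimum point $r(z)$. By uniqueness $r:S'\to H/J$ is continuous and equivariant, whence $S'=H\times_J r^{-1}(J)$. The set $r^{-1}(J)$ lies in $\{g\mid d(gJ,J)\le2\varepsilon\}\{\varphi>0\}$, so it is bounded and definable. Thus $(J,r^{-1}(J))$ is a slice, with image $\pi(\{\varphi>0\})$ in $Y$. We call it a \emph{subslice} of $(H,S)$.

For $(G,X)$, take $J=G_x$ and $\varphi(z)=\max(0,\delta-|z-x|)$. By properness $(*)$ holds for small $\delta$. Hence we can choose subslices of $(G,X)$ whose images form a locally finite cover of $Y$.

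For any other slice $(H,S)$, we cover $\pi(S-S^H)$ by the images of finitely many subslices with $J\ne H$, where $S^H$ is the fixed set. Conjugacy in $H$ of the isotropy groups $H_z$ is a definable equivalence relation on $S$. It has countably many classes \cite[\S1.7]{P}, so a definable set of representatives is countable, and therefore finite. Definable choice and cell decomposition now split $\pi(S-S^H)$ into finitely many sets. Over each of them $\pi|_S$ has a continuous definable section, whose image $\Sigma$ has a constant isotropy group $J\neq H$. Take $\varepsilon$ so small that $F\neq\emptyset$, and set
\[
\varphi(z)=\max\Bigl(0,\ \min_{g\in F}\dist(gz,\Sigma)-\dist(z,\Sigma)\Bigr).
\]
This satisfies $(*)$ because $F=F^{-1}$, and it vanishes on $S^H$. It is positive on $\Sigma$: if $z\in\Sigma$ and $gz\in\overline\Sigma$, continuity of the section gives $gz=z$, so $g\notin F$. This provides the required subslices.

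Repeat the choice for all the new slices. A decreasing chain of compact Lie groups terminates, so each subslice of $(G,X)$ has finitely many descendants. The images of all the chosen slices thus form a locally finite family, and we triangulate $Y$ compatibly with it. If $U$ is a union of such images, it is open and is a union of open simplices. Therefore
\[
(x,y)\in E,\ y\in U\quad\Longrightarrow\quad\text{the segment }[\pi(x),y]\text{ lies in }U.\tag{$**$}
\]

\step{Construction of $T$.}
For each chosen slice $(H,S)$ we construct a continuous map
\[
T:\{(x,y)\in E\mid x\in S,\ y\in\pi(S)\}\to S
\]
which satisfies the three identities for $g\in H$, and is definable unless the slice is $(G,X)$. By induction there are such maps $T_i$ for its chosen subslices $(J_i,S_i)$, $i=1,2,\dots$. Extend $T_i$ to $HS_i=H\times_{J_i}S_i$ by $T_i(gz,y)=gT_i(z,y)$. Set $U_i=\pi(S_i)$ and $U=\bigcup U_i$. Take a partition of unity $\{\psi_i\}$ on $U$ with $\supp\psi_i\subset U_i$, subanalytic for $(G,X)$ and definable otherwise. For $y\in U$ put
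\[
y_i=\pi(x)+(\psi_1(y)+\dots+\psi_i(y))(y-\pi(x)),\qquad x_0=x,
\]
\[
x_i=\begin{cases}T_i(x_{i-1},y_i)&\text{if }y\in U_i,\\ x_{i-1}&\text{if }y\notin\supp\psi_i.\end{cases}
\]
The first line makes sense by $(**)$. The two lines agree where both apply, since there $y_i=y_{i-1}=\pi(x_{i-1})$. The sequence $x_i$ is locally stationary, and we let $T(x,y)$ be its final value.

For $(G,X)$ we have $U=Y$. On a compact subset of $E$ only finitely many $i$ and a compact set of $g$ occur, so $T$ is subanalytic. For the other slices it remains to treat $y\in\pi(S^H)$, and there we let $T(x,y)$ be the only point of $S$ over $y$. Continuity at such pairs holds because $\pi T(x',y')=y'$ and $\pi:S\to\pi(S)$ is proper.
\end{proof}

For $y\in Y$ let $U_y$ be the union of the open simplices whose closures contain $y$. Then
\[
r_y=T(\cdot,y):\pi^{-1}(U_y)\to\pi^{-1}(y)
\]
is an equivariant subanalytic retraction onto an orbit. If $y$ and $y'$ lie in the same open simplex, $r_y$ is bijective on $\pi^{-1}(y')$. Indeed, $r_{y'}\circ r_y$ is an equivariant self-map of an orbit with compact isotropy group, and all such maps are bijective.

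\section{Proof of theorem}

\step{Reduction to subanalytic $G$-sets.}
We shall prove:
\begin{quote}
$(\star)$ \emph{For every proper subanalytic $G$-set $X$, with $\sigma:L\to Y$ as above, there is a subanalytic triangulation $\tau:P\to X$ such that $\sigma^{-1}\circ\pi\circ\tau$ is PL.}
\end{quote}
Let us first deduce the theorem. By Illman \cite{I2}, a proper $C^k$ $G$-manifold is equivariantly $C^k$ diffeomorphic to an analytic one, which is a proper subanalytic $G$-set. (As noted in \cite{MuS}, for $k=1$ this uses the $C^1$ slice theorem. That follows from the inverse function theorem once the isotropy group is linearized by Bochner's averaging of a $C^1$ chart.) So we may apply $(\star)$ to $M$. By (F2) and (F4), the polyhedron of any subanalytic triangulation of $M$ is PL homeomorphic to that of a $C^1$ triangulation. This identifies $P$ and shows that it is unique.

Next let $(\tau':P'\to M,\ \sigma':L'\to M/G)$ be any triangulation of $\pi$ with $\tau'$ subanalytic. The map $\pi'=\sigma'^{-1}\pi\tau'$ is PL, open and onto. Hence each compact subpolyhedron of $L'$ is $\pi'(C)$ for a compact polyhedron $C$. Over it, the graph of $\sigma^{-1}\sigma'$ is the image of $C$ under $(\pi',\sigma^{-1}\pi\tau')$. So $\sigma^{-1}\sigma'$ is subanalytic, and $L'$ is PL homeomorphic to $L$ by (F2).

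To prove $(\star)$ we construct a PL structure on $X$ for which $\pi$ is PL. All our PL structures have subanalytic charts. Recall that a PL structure is a local datum, and that it is induced by a closed polyhedron in a Euclidean space \cite[Chapter III]{Hu}.

\step{Approximation along the orbits.}
Let $Z$ be the inverse image of a compact subpolyhedron of $Y$, with a PL structure for which $\pi$ is PL. Fix an inner product on the Lie algebra $\g$. For a continuous map $f$ from an open set $\Omega\subset Z$ to a Euclidean space, set
\[
\nabla f(x)=\limsup_{\g\ni\xi\to0}\frac{|f(e^\xi x)-f(x)|}{|\xi|},\qquad
\|f\|_C=\sup_C\,(|f|+\nabla f).
\]
We call $f$ \emph{$G$-Lipschitz} if $\|f\|_C<\infty$ for all compact $C\subset\Omega$. We call it \emph{approximable} if, for every such $C$, it is a $\|\cdot\|_C$-limit of $G$-Lipschitz PL maps defined near $C$. There are four rules of calculation.

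\smallskip\noindent
(1) \emph{If $f$ is a $G$-Lipschitz PL map into a complex and $\Phi$ is smooth on each simplex, then $\Phi\circ f$ is approximable.}

For a secant map $\Phi'$ as in (F3), $\Phi'\circ f$ is PL. Moreover $\nabla((\Phi-\Phi')\circ f)$ is at most $\nabla f$ times the largest derivative of $\Phi-\Phi'$ on a simplex.

\smallskip\noindent
(2) \emph{If $f$ is approximable and $\Phi$ is smooth near its image, then $\Phi\circ f$ is approximable.}

For $f'$ near $f$, the difference $\Phi(f)-\Phi(f')$ is $f-f'$ multiplied by a smooth matrix function of $(f,f')$. So $\Phi(f')\to\Phi(f)$ in norm as $f'\to f$, and (1) applies.

\smallskip\noindent
(3) \emph{If $\psi$ is a $G$-Lipschitz PL function on $\Omega$ and $f$ is approximable on an open set containing $\supp\psi$, then $\psi f$, extended by zero, is approximable on $\Omega$.}

Argue as for (2) with $\Phi(a,w)=aw$, taking $\{a=0\}$ as a subcomplex. The secant maps then vanish on it.

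\smallskip\noindent
(4) \emph{Let $\Lambda(x)=\Gamma(x)p(x)$, where $p$ is a continuous equivariant map and $\Gamma$ is a $G$-Lipschitz map into $G$. Then $\|f\circ\Lambda\|_C\le c\|f\|_{\Lambda(C)}$, with $c$ independent of $f$.}

Indeed, $\Lambda(e^\xi x)=\Gamma(e^\xi x)e^\xi\Gamma(x)^{-1}\Lambda(x)=e^\eta\Lambda(x)$, with $|\eta|\le c|\xi|$ for small $\xi$.

\smallskip
Call the PL structure of $Z$ \emph{good} if $\pi$ is PL and every continuous equivariant map from an invariant open set to a space $G/H$, with $H$ compact, is approximable. This can be tested one orbit at a time.

\smallskip\noindent
(5) \emph{The structure is good if each orbit has an invariant neighborhood carrying an approximable equivariant map to some $G/H$ which is injective on that orbit.}

Let an equivariant map $r$, a compact subset $C$ of its domain and $\varepsilon>0$ be given. For $y\in\pi(C)$ let $r'$ be the map provided at $\pi^{-1}(y)$. On that orbit $r=\alpha\circ r'$, where $\alpha$ is an equivariant, hence smooth, map of homogeneous spaces. The map $f=\alpha\circ r'$ is equivariant, and it is approximable by (2). Writing $\xi$ also for the induced vector field on the target, we have
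\[
\nabla(r-f)(x)=\sup_{|\xi|=1}|\xi(r(x))-\xi(f(x))|.
\]
So $|r-f|+\nabla(r-f)$ is continuous and vanishes on $\pi^{-1}(y)$. It is therefore less than $\varepsilon$ on the part of $C$ over some neighborhood of $y$. Cover $\pi(C)$ by finitely many such neighborhoods, with maps $f_j$, and take a subordinate PL partition of unity $\{\psi_j\}$. The functions $\psi_j\circ\pi$ are constant on orbits, so $\|r-\sum(\psi_j\circ\pi)f_j\|_C\le\varepsilon$. The sum is approximable by (3), which proves (5).

\step{Making an equivariant map PL.}
Let $Q=G/H$, with $H$ compact, be given a subanalytic $C^\infty$ triangulation. The triangulating homeomorphism and its inverse are locally Lipschitz.

\smallskip\noindent
(6) \emph{Let $Z$ have a good structure. Let $U\subset\pi(Z)$ be open, $B\subset U$ compact, and $r:\pi^{-1}(U)\to Q$ subanalytic and equivariant. Then the structure can be changed, over a compact subset of $U$ only, into a good one for which $r$ is PL on an invariant neighborhood of $\pi^{-1}(B)$.}

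We move the structure by maps $h(x)=e^{\zeta(x)}x$, where $\zeta:Z\to\g$ is subanalytic and approximable and $\|\zeta\|_Z$ is small. Such an $h$ is a homeomorphism. To see this, note that $h(x')=x$ means $x'=e^{-\eta}x$ with $\eta=\zeta(e^{-\eta}x)$. Integrate the bound on $\nabla\zeta$ along curves in an orbit. If $\|\zeta\|_Z$ is below a constant depending only on $G$, we find that $(\eta,\xi)\mapsto\zeta(e^{-\eta}e^\xi x)$ is $\frac12$-Lipschitz in each variable on the unit ball of $\g$. By the contraction principle there is a unique solution $\eta(x)$. It is continuous in $x$, and $|\eta(e^\xi x)-\eta(x)|\le|\xi|$. So $h^{-1}$ exists and is a map of the form in (4).

Declare $f$ to be PL in the new structure if $f\circ h$ is PL in the old one. Then $\pi=\pi\circ h$ remains PL. For an equivariant $r'$, the map $r'\circ h=e^\zeta r'$ is approximable in the old structure by (2). Composing its approximations with $h^{-1}$ and using (4), we see that the new structure is good.

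We also need \emph{cutoffs}: $G$-Lipschitz PL functions $Z\to[0,1]$, equal to $1$ near a given compact set and with compact support in a given neighborhood of it. For $x\in Z$ and $y=\pi(x)$, the function $|r_y-r_y(x)|^2+|\pi-y|^2$ is approximable and vanishes only at $x$. A close PL approximation on a small compact neighborhood of $x$ is smaller at $x$ than on the frontier. A suitable PL function of it, extended by zero, is a cutoff for $\{x\}$. For a compact set take the maximum of finitely many of these.

Now comes the local step. Let $V\subset Q$ be an analytic chart, identified with $\R^d$, with an analytic section $s:V\to G$. Let $\Omega\subset r^{-1}(V)$ be open and $C_1\subset\Omega$ compact, and suppose $r$ is already PL near a compact set $C_0$. We find $\zeta$, with compact support in $\Omega$, such that $r$ becomes PL near $C_0\cup C_1$.

Write $u$ for $r|_\Omega$ regarded as a map into $\R^d$. It is approximable. Take a cutoff $\psi$ for $C_1$ with support $N\subset\Omega$, and a compact neighborhood $N'\subset\Omega$ of $N$. Take a cutoff $\psi_0$ for $C_0\cap N$, supported in the open subset of $\Omega$ where $r$ is PL. These data stay fixed as $\delta\to0$ below.

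Apply (F3) to the triangulation of $Q$ read in the chart. We get a map $\chi$ from a large ball about $u(N')$ to $\R^d$, PL for the triangulation of $Q$, such that $\chi-\id$ has supremum and Lipschitz constant less than $\delta$. Hence $\chi^{-1}$ is defined on a fixed neighborhood of $u(N')$. It is PL as a map into $Q$ and piecewise smooth as a map into $\R^d$, and $\chi^{-1}-\id$ has supremum and Lipschitz constant $O(\delta)$. Choose a PL map $f_0$ with $\|f_0-u\|_{N'}<\delta$. On the interior of $N'$ put
\[
f=f_0+[\chi\circ u-f_0]_{2\delta\psi_0},\qquad u_1=\chi^{-1}\circ f,
\]
where $[w]_a$ is obtained by truncating each coordinate of $w$ to $[-a,a]$.

The map $f$ is PL, because $\chi\circ u$ is PL near $\supp\psi_0$. Since $|\chi\circ u-f_0|<2\delta$, it equals $\chi\circ u$ where $\psi_0=1$. Since truncation is Lipschitz in $(w,a)$, we have $\|f-u\|_N=O(\delta)$. Consequently $u_1$ is PL as a map into $Q$, is approximable by (1), equals $u$ where $\psi_0=1$, and satisfies $\|u_1-u\|_N=O(\delta)$. Set
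\[
\zeta=\psi\cdot\log\bigl(s(u_1)s(u)^{-1}\bigr).
\]
This is subanalytic, and approximable by (2) and (3). The logarithm is a smooth function of $(u,u_1)$ vanishing on the diagonal, so $\|\zeta\|_Z=O(\delta)$. The resulting $h$ is the identity near $C_0$. Where $\psi=1$, and so near $h^{-1}(C_1)$ for small $\delta$, equivariance gives $r\circ h=u_1$. Thus $r$ is PL near $C_0\cup C_1$ in the new structure.

To finish (6), take a compact neighborhood $B'\subset U$ of $B$. Cover $\pi^{-1}(B')$ by a sequence of compact sets lying in open sets $\Omega$ as above, which form a locally finite family and lie over a compact subset of $U$. Apply the local step to each in turn, with $C_0$ the union of its predecessors. Near any compact set the structure changes only finitely often. So the limit structure exists and is good, and $r$ is PL near $\pi^{-1}(B')$.

\step{Attaching a cone.}
Enumerate the simplices of $L$ so that each comes after all those of which it is a proper face. Let $v_1,v_2,\dots$ be their barycentres. Let $Y_i$ be the full subcomplex of the barycentric subdivision spanned by $v_1,\dots,v_i$, and set $X_i=\pi^{-1}(Y_i)$. Starting from $X_0=\emptyset$, we give each $X_i$ a good structure.

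Write $v=v_i$. Then $Y_i$ is obtained from $Y_{i-1}$ by attaching a cone $v*B$ along $B$, where $B$ is spanned by the barycentres of the simplices properly containing the $i$th one. The cone lies in $U_v$. For $y\in B$, the half-open segment $(v,y]$ lies in one open simplex of $L$. Set
\[
Q=\pi^{-1}(v),\qquad A=\pi^{-1}(B),\qquad W=\pi^{-1}(v*B),\qquad r=r_v,
\]
and identify $Q$ with a homogeneous space. If $B$ is empty, add $W=Q$ with a subanalytic $C^\infty$ triangulation. The result is good by (1) and (5). Otherwise consider
\[
A\times[0,1]\to W,\qquad (a,t)\mapsto T\bigl(a,\ t\pi(a)+(1-t)v\bigr).
\]
This map is equivariant and its source is the saturation of a compact set, so it is proper. The same holds for $r|_A$. The map is the identity at $t=1$, equals $r$ at $t=0$, and sends $A\times(0,1]$ bijectively onto $W-Q$ by the end of Section 2. So $W$ is the mapping cylinder of $r|_A$. Sending the image of $(a,t)$ to $t$, to $a$ and to $r(a)$ defines subanalytic maps
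\[
t:X_i\to[0,1],\qquad p:X_i-Q\to X_{i-1},\qquad q:W\to Q,
\]
where we put $t=1$ and $p=\id$ on $X_{i-1}$. The function $t$ is invariant, $p$ and $q$ are equivariant, and $q$ is proper.

For nearby points $b,b'\in Q$, the implicit function theorem gives a unique small $\xi$, orthogonal to the isotropy algebra at $b$, with $e^\xi b=b'$. Put $\gamma(b,b')=e^\xi$. This is analytic near the diagonal, and $\gamma(b,b)=1$. Give $Q$ a subanalytic $C^\infty$ triangulation so fine that $\gamma$ is defined on $e\times e$ for every simplex $e$. By (6) we may suppose that $r$ is PL on an invariant open neighborhood $\Omega$ of $A$ in $X_{i-1}$. Realize $A$ and $Q$ as closed polyhedra in Euclidean spaces.

Triangulate $[0,1]\times Q$ in the usual way, without new vertices. Let $\mu$ be the map, linear on simplices, with $\mu(1,w)=(w,1)$ and $\mu(0,w)=(0,0)$ for the vertices $w$ of $Q$. For $t>0$ it has the form
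\[
\mu(t,b)=(t\kappa_t(b),\,t).
\]
Here $\kappa_1=\id$, the point $\kappa_t(b)$ lies in every simplex containing $b$, and $\kappa_t(b)$ is locally Lipschitz in $(t,b)$. Define
\[
W'=\{(tz,\,t,\,b)\mid z\in A,\ 0\le t\le1,\ b\in Q,\ (t\,r(z),t)=\mu(t,b)\}.
\]
The part of $W'$ with $b$ in a simplex $e$ is a fibre product of two PL maps between compact polyhedra. These are the cone on $r:A\cap r^{-1}(e)\to e$ and the restriction of $\mu$ to $[0,1]\times e$. Hence $W'$ is a polyhedron.

On $X_i-Q$ define
\[
\Gamma=\gamma(q,\kappa_t(q))\ \text{ on }W-Q,\qquad \Gamma=1\ \text{ on }X_{i-1},\qquad \Lambda=\Gamma\cdot p .
\]
The map $\Gamma$ is continuous and $G$-Lipschitz, and $r\circ\Lambda=\kappa_t(q)$ on $W-Q$. Therefore we have a map
\[
\Theta=(t\Lambda,\,t,\,q):W\to W',
\]
whose first component is taken to be $0$ on $Q$. It is continuous along $Q$, since $\Lambda$ stays in the compact set $A\cap r^{-1}(e)$ while $q\in e$. It is bijective, since for $t>0$ the point $(tz,t,b)$ determines $p=\gamma(b,\kappa_t(b))^{-1}z$. It is proper because $q$ is. So $\Theta$ is a subanalytic homeomorphism, and we use it to give $W$ a PL structure.

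On $A$, $\Theta$ is the PL embedding $z\mapsto(z,1,r(z))$. Thus the structures on $W$ and $X_{i-1}$ fit together to a structure on $X_i$. On $W'$ the map $\pi$ becomes
\[
(tz,t,b)\mapsto t\pi(z)+(1-t)v .
\]
This is the cone on the PL map $\pi|_A$, so $\pi$ is PL on $X_i$.

\step{The new structure is good.}
We check (5). Near an orbit outside $W$ nothing has been added, and we use $r_y$. For the orbit $Q$ we use $q$ on $W-A$. It is equivariant and PL, hence approximable by (1).

For the orbits in $W-Q$, we first show that $f\circ\Lambda$ is approximable whenever $f$ is approximable on an open subset of $X_{i-1}$. By (4) it suffices to treat a $G$-Lipschitz PL map $f$. Then $t\cdot(f\circ\Lambda)$ is $G$-Lipschitz. It is also PL, being $f$ on $X_{i-1}$ and the cone $(tz,t,b)\mapsto tf(z)$ on $W'$. Since $t$ is PL, invariant and positive off $Q$, we may divide by it using (2).

Now work on the neighborhood $p^{-1}(\Omega)$ of $W-Q$. There $r\circ\Lambda$ is approximable by what was just shown. The equivariant map $r\circ p$ is PL, being $r$ on $\Omega$ and $q$ on $W-Q$, so it is approximable by (1). Hence
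\[
\Gamma=\gamma(r\circ p,\ r\circ\Lambda)
\]
is approximable by (2). Given $x\in W-Q$, let $r'$ be the restriction of $r_{\pi(p(x))}$ to $X_{i-1}$. It is approximable because $X_{i-1}$ is good. By equivariance
\[
r'\circ p=\Gamma^{-1}\cdot(r'\circ\Lambda),
\]
so $r'\circ p$ is approximable on an invariant neighborhood of $x$. It is equivariant and injective on the orbit of $x$. By (5), the structure of $X_i$ is good.

\step{End of the proof.}
The $i$th step creates or changes the structure only over $U_{v_i}$, and these sets form a locally finite family. Each point of $Y$ thus has a neighborhood which lies in $Y_i$ for large $i$, and over which the structure is eventually constant. In the limit we obtain a PL structure on $X$, with subanalytic charts, for which $\pi$ is PL. This proves $(\star)$ and the theorem. \qed

\end{document}
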